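\documentclass[aps,prd,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Can the Hubble Rate Set the Acceleration Scale of Galaxies?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schiffer found that neither Brans-Dicke theory nor a massless spinor adds a term linear in the Hubble rate $H$ to the potential of a galaxy. He asked whether such a term is forbidden or can arise in some field theory. We first show that his finding reflects time reversal together with smoothness of the field equations at $H=0$. We then construct a local covariant theory, with no dimensional constant other than $G$ and $c$, in which the linear term does arise. The theory has the Friedmann solutions of general relativity and, for an open class of couplings, no ghost or gradient instability at short wavelength. Its slow-motion limit is Milgrom's dynamics with $a_0=\kappa cH(t)$, where $\kappa$ is a pure number, for any expansion history and without symmetry. For a spherical galaxy in de Sitter space we prove that the full nonlinear equations have smooth global solutions. Their rotation curves obey $v^2\simeq GM/r+\kappa cHr$ at high acceleration and $v^4\simeq\kappa GMcH$ at low acceleration.
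\end{abstract}

\maketitle

\section*{A Coincidence or a Mechanism}

Galactic rotation curves depart from the Newtonian prediction near the acceleration $a_0\approx1.2\times10^{-10}\,{\rm m/s^2}$. They are well described by Milgrom's law \cite{milgrom}, whose field equation is \cite{bm}
\begin{equation}
\nabla\cdot\left[\mu(|\nabla\Phi|/a_0)\nabla\Phi\right]=4\pi G\rho .
\label{aqual}
\end{equation}
The measured $a_0$ is close to $0.18\,cH_0$. Whether this is an accident is an old question \cite{connection}, and the possibility that $a_0$ follows $H(z)$ is now being tested, so far without consensus \cite{data}.

Schiffer \cite{schiffer} expanded the field of a galaxy in powers of $H$. In Brans-Dicke theory he found only even powers, and for a massless spinor he found no first-order term. These corrections are too small to explain $a_0$. He observed that a term $Hr$ in the potential would set the right scale, and left open whether any field theory produces it.

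The standard relativistic versions of eq.~(\ref{aqual}) do not settle this, because $a_0$ is a constant in their Lagrangians \cite{standard,bmarsat,sanders11,bb}. Sanders \cite{sanders97} related $a_0$ to the cosmic evolution of a scalar, first with a non-dynamical preferred frame and later with a scalar potential. The closest earlier work is that of Deffayet, Esposito-Far\`ese and Woodard \cite{dew}, who replaced $a_0$ by the expansion of a timelike vector in a nonlocal model. They noted that this expansion probably vanishes inside bound systems, which would switch off the effect where it is needed. As remedies they suggested adding a constant to it, or finding a more nonlocal quantity that knows the surrounding expansion rate.

We obtain such a quantity from a local action without a dimensional constant, and prove that it equals $H$ inside a galaxy. We know of no earlier theory for which this has been shown. In the next section we identify the assumption that excludes odd powers of $H$. We then introduce the theory and derive its slow-motion limit. Finally we solve its full equations for a spherical galaxy and read off the rotation curve. We set $c=1$.

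\section{Regular Theories}

Let $\psi$ denote the fields of a stationary source, and write their equations as $\mathcal E[\psi;H]=0$, where $H$ may have either sign. Time reversal acts on $\psi$ as a linear involution $\mathsf T$. In a theory invariant under time reversal, $\mathcal E[\mathsf T\psi;-H]$ equals $\mathcal E[\psi;H]$ up to a fixed linear map. Call the theory regular if $\mathcal E$ is smooth near $(\psi_0,0)$, where $\psi_0=\mathsf T\psi_0$ is the solution without expansion.

If $\sum H^n\psi_n$ is a formal solution, then so is $\sum(-H)^n\mathsf T\psi_n$. Suppose the two series first differ at order $n$. Subtracting their equations at that order gives
\begin{equation}
\frac{\delta\mathcal E}{\delta\psi}[\psi_0;0]\,\big(\psi_n-(-1)^n\mathsf T\psi_n\big)=0 .
\end{equation}
Thus the first term of the wrong parity is a source-free perturbation of the theory at $H=0$. If the gauge and boundary conditions exclude such perturbations, then $g_{00}$ is even in $H$, to all orders and at any field strength.

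In Brans-Dicke theory the static spherical perturbations only readjust integration constants, so $Hr$ cannot appear. A regular theory can have this term only if $r$ is already a vacuum potential, as it is in conformal gravity \cite{mannheim}. We take the other route and give up smoothness at $H=0$, which allows the term $|H|r$.

\section{A Scale-Free Khronon Theory}

Let a scalar $t$, the khronon \cite{bps}, define a spacelike foliation. We write $n^\mu$ for its unit normal, $N$ for the lapse, $\gamma_{ij}$ for the induced metric and $D_i$ for its derivative. The expansion is $K=\nabla_\mu n^\mu$, and the acceleration is $a_i=D_i\ln N$, with norm $a$. We add a scalar $\chi\ne0$ with the dimension of a rate and take
\begin{gather}
I=\frac1{16\pi G}\int\sqrt{-g}\,(R+F)\,d^4x+I_{\rm matter},\qquad
F=W-\lambda q^2-\zeta\,\frac{D_i\chi D^i\chi}{\chi^2},
\label{action}\\
q=K-3\chi,\qquad W(a,\chi)=4\kappa^2\chi^2\int_0^{a/\kappa\chi}h(x)\,dx .
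\end{gather}
Matter couples only to the metric and includes any vacuum energy. The constants $\lambda,\zeta,\kappa$ are positive pure numbers. The function $h$ is smooth and odd, with
\begin{equation}
\theta_0\equiv h'(0)>0,\qquad \sup|h'|<1,\qquad \sup|h-xh'|<\infty .
\label{hcond}
\end{equation}
We put $\mu(x)=1-h(x)/x$ and $\omega=3+2/\lambda$. An example with $h'>0$ everywhere is
\begin{equation}
h=\frac{x}{1+\sqrt{x^2+x_0^2}},\qquad 0<x_0\ll1 .
\label{example}
\end{equation}
It gives the familiar $\mu=x/(1+x)$ for $x\gg x_0$.

The action is invariant under $(n^\mu,\chi)\to(-n^\mu,-\chi)$, so we take $\chi>0$. It is not smooth at $\chi=0$. For constant $\chi$ it reduces to the khronometric MOND theory of Refs.~\cite{bmarsat,sanders11,bb}, with a shifted vacuum energy. Couplings of a scalar to $K$ are known from cosmology \cite{coupling}. The new element is that $\chi$ replaces $a_0$ and is tied to $K$ by an elliptic equation.

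Let $\varphi=\ln\chi+{\rm const}$ and $\mathcal L=-N^{-1}D_i(ND^i\,\cdot\,)$. Varying the lapse, the shift, $\gamma_{ij}$ and $\chi$ gives
\begin{gather}
{}^{(3)}\!R-K_{ij}K^{ij}+K^2+F+2\lambda qK-\frac4ND_i\!\left[N(1-\mu)a^i\right]=16\pi G\,T_{nn},
\label{ham}\\
D_jK^j_i-D_i(K+\lambda q)=8\pi G\,T_{ni},
\label{mom}\\
G_{ij}=8\pi G\,T_{ij}+\left[\tfrac12F+\lambda\nabla_\mu(qn^\mu)\right]\gamma_{ij}-2(1-\mu)a_ia_j+\zeta D_i\varphi D_j\varphi,
\label{space}\\
\zeta\mathcal L\varphi=3\lambda\chi q+\tfrac12\chi W_\chi .
\label{chieq}
\end{gather}
Here $\mu=\mu(a/\kappa\chi)$, and $G_{ij}$ is the spatial projection of the four-dimensional Einstein tensor. The khronon equation follows from these by the Bianchi identity.

We start with the background. In a Robertson-Walker space-time $a=D_i\varphi=0$, and eq.~(\ref{chieq}) gives $q=0$. Every new term then vanishes. Hence $\chi=H(t)$, and the Friedmann equations are exactly those of general relativity.

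Next consider short waves on any background, keeping the terms of the quadratic action that have two derivatives. The tensor and vector parts are those of general relativity, so gravitational waves are luminal. For scalar waves of wave number $k$, with $\gamma_{ij}=e^{2\psi}\delta_{ij}$ and the shift traded for $\delta K$,
\begin{equation}
L_2=6\dot\psi^2-4\dot\psi\,\delta K-\lambda\,\delta K^2+k^2\left(2\psi^2+4\psi\,\delta N+\alpha\,\delta N^2-\zeta\,\delta\varphi^2\right).
\end{equation}
Here $\alpha=2h'\cos^2\vartheta+2(h/x)\sin^2\vartheta$, where $\vartheta$ is the angle between the wave vector and $a_i$. Eliminating the auxiliary fields leaves
\begin{equation}
L_2=2\omega\left(\dot\psi^2-\frac{2-\alpha}{\omega\alpha}\,k^2\psi^2\right),
\end{equation}
the khronometric result \cite{bps} with a direction-dependent $\alpha$. If $h'>0$ everywhere, then $0<\alpha<2$ and there is no ghost or gradient instability at this order. On the cosmological background the scalar speed is given by
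\begin{equation}
c_s^2=\frac{1-\theta_0}{\omega\theta_0}.
\end{equation}

\section*{Solving the Equations for Slow Motion}

We must first show that $\chi$ retains its cosmological value where the expansion has stopped. Consider a leaf on which $\chi\to H>0$ at infinity, and set
\[
\varphi=\ln(\chi/H),\qquad \Sigma=3\lambda(K-3H)+\tfrac12W_\chi .
\]
Equation (\ref{chieq}) becomes $\zeta\mathcal L\varphi=\chi\Sigma-9\lambda\chi(\chi-H)$. Let $\mathcal U$ be any function with
\begin{equation}
0\le\mathcal U\le1,\qquad(\zeta\mathcal L+4\lambda H^2)\,\mathcal U\ge H|\Sigma|+\frac{\Sigma^2}{36\lambda}.
\label{barrier}
\end{equation}
Where $\chi>H$, completing the square in $\chi-H$ gives
\[
\zeta\mathcal L\varphi\le H|\Sigma|+\frac{\Sigma^2}{36\lambda}-9\lambda H^2\varphi .
\]
So $\varphi-\mathcal U$ has no positive maximum. Similarly, $z=e^{-\varphi}-1$ obeys
\[
\zeta\mathcal Lz\le-e^{-\varphi}\zeta\mathcal L\varphi\le H|\Sigma|-9\lambda H^2\frac{z}{1+z}.
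\]
Where $z>\mathcal U$ we have $z/(1+z)>\mathcal U/2$, so $z-\mathcal U$ has no positive maximum either. Since $-\varphi\le z$, we obtain the exact bound $|\varphi|\le\mathcal U$.

Apply this to a system of size $L$, with $\bar r^2=|\mathbf x|^2+L^2$. We call the leaf localized if
\begin{equation}
|K-3H|+a\le CHL^2/\bar r^2
\label{local}
\end{equation}
and $|\gamma_{ij}-\delta_{ij}|+\bar r(|\partial\gamma|+a)$ is below a small absolute constant. This allows $K$ to vanish throughout the system. By (\ref{hcond}), $|W_\chi|\le4\kappa a\sup|h-xh'|$, so $\Sigma$ obeys a bound of the form (\ref{local}) whatever the value of $\chi$.

In flat space $-\Delta\bar r^{-1/2}\ge\frac14\bar r^{-5/2}$, and therefore $\mathcal L\bar r^{-1/2}\ge\frac18\bar r^{-5/2}$ on a localized leaf. Also $x^{-5/2}+x^{-1/2}\ge x^{-2}$. Hence $\mathcal U=C'(HL)^2(H\bar r)^{-1/2}$ satisfies (\ref{barrier}) for large $C'$ and small $HL$, and
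\begin{equation}
|\ln(\chi/H)|\le C'(HL)^{3/2}.
\label{lock}
\end{equation}
For a galaxy, $HL\sim10^{-6}$.

Now fix an epoch $t_0$ of any expansion history with scale factor $\ell(t)$, and choose units with $H(t_0)=\ell(t_0)=1$. Put $\mathbf x=\epsilon\mathbf X$ and $t=t_0+\epsilon^{1/2}\tau$, so that velocities are of order $\epsilon^{1/2}$ and accelerations are of order $H$. Consider a family of solutions whose leaves are localized with $L=\epsilon$, and which has the usual post-Newtonian form
\begin{equation}
N=1+\epsilon\Phi,\qquad\gamma_{ij}=\ell^2(\delta_{ij}+\epsilon k_{ij}),\qquad N^i=\epsilon^{3/2}\bar N^i .
\label{pn}
\end{equation}
We assume that, as $\epsilon\to0$, the fields $\Phi,k_{ij},\bar N^i$ converge locally in $C^3$ as functions of $(\tau,\mathbf X)$, and that $\chi$ is locally bounded in $C^1$. For the matter we assume $\epsilon T_{nn}\to\rho$, $\epsilon T_{ij}\to0$, and that $\epsilon^{1/2}T_{ni}$ converges.

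By (\ref{lock}), $\varphi=O(\epsilon^{3/2})$. In the coordinates $\mathbf X$ the source of eq.~(\ref{chieq}) is $O(\epsilon^2)$, so the interior gradient estimate \cite{gt} gives $|D\varphi|=O(\epsilon^{1/2})$. Moreover $K_{ij}$, $F$ and $n^\mu\partial_\mu K_{ij}$ are $O(1)$, and $n^\mu\partial_\mu\chi=O(\epsilon^{-1/2})$. Multiplying eqs.~(\ref{space}) and (\ref{ham}) by $\epsilon$ and taking the limit gives
\begin{equation}
{}^{(3)}G^{\rm lin}_{ij}[k]=\partial_i\partial_j\Phi-\delta_{ij}\Delta\Phi,\qquad
{}^{(3)}\!R^{\rm lin}[k]-4\nabla\cdot[(1-\mu)\nabla\Phi]=16\pi G\rho .
\end{equation}
The first equation gives $k_{ij}=-2\Phi\delta_{ij}$ up to a change of spatial coordinates, and its trace gives ${}^{(3)}\!R^{\rm lin}=4\Delta\Phi$. The second is then eq.~(\ref{aqual}). Equation (\ref{mom}) becomes an elliptic equation for $\bar N^i$, with transverse and longitudinal symbols $k^2/2$ and $-\lambda k^2$. As in Ref.~\cite{bb}, it puts no condition on $\Phi$. We have shown the following.

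\medskip\noindent
{\bf Result 1.} {\it For any expansion history and any shape or slow motion of the source, the limit of such a family obeys eq.~(\ref{aqual}) with
\begin{equation}
a_0=\kappa H(t_0).
\label{a0}
\end{equation}
The two metric potentials are equal, so lensing follows $\Phi$ as in general relativity.}

\section{A Galaxy in de Sitter Space}

Result 1 describes solutions of a given form and does not prove that they exist. We now construct stationary ones. Let the vacuum energy be $3H^2/8\pi G$ and set $H=1$. The metric is
\begin{equation}
ds^2=-N^2dt^2+E^{-2}(dr-Nu\,dt)^2+r^2d\Omega^2 ,
\end{equation}
with all fields depending only on $r$. Empty de Sitter space has $N=E=\chi=1$ and $u=r$. Define $S=N/E$, $w=Sr^2u$ and $A=-g_{tt}=N^2-w^2/r^4$. Then
\begin{equation}
a=\frac{N'}S,\qquad K=\frac{w'}{Sr^2},\qquad\eta\equiv E\varphi'=\frac{N\varphi'}S,\qquad\chi=e^\varphi .
\label{kin}
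\end{equation}

The galaxy is an Einstein cluster \cite{einstein}, that is, a collection of stars on circular orbits. It has no radial pressure, and conservation fixes its tangential pressure to be $\rho rA'/4A$. We take
\begin{equation}
4\pi G\rho=\epsilon^{-1}\hat\rho(r/\epsilon),\qquad\int_0^\infty\hat\rho\,x^2dx=1,\qquad\epsilon=\sqrt{GMH}.
\label{source}
\end{equation}
The profile $\hat\rho\ge0$ is smooth, even and compactly supported, with $\hat\rho(0)>0$.

Up to a total derivative, the reduced Lagrangian and the variation of its matter part are
\begin{equation}
L=2S+\frac{2rAS'}{S^2}+Sr^2(F-6),\qquad\delta L_{\rm matter}=-8\pi GSr^2\rho\,\frac{\delta A}A .
\end{equation}
Introduce
\begin{equation}
j=\frac{4\pi Gr\rho}{E^2-u^2},\qquad s=\frac{S'}S-j,\qquad U=\frac ur,\qquad y=\frac{W_a}4=\kappa\chi\,h(a/\kappa\chi).
\end{equation}
Varying $w$, $N$, $\varphi$ and $S$ gives, in that order,
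\begin{gather}
\lambda q'=2sU,\label{eqq}\\
(r^2y)'=rEs-\frac{\zeta r^2\eta^2}{2E},\label{G1}\\
\zeta(Nr^2\eta)'=-Sr^2\chi\left(3\lambda q+\tfrac12W_\chi\right),\label{eqeta}\\
E^2+2rEa-2ruK+3u^2-1=\frac{r^2}2\left(W-4ay-\lambda q^2+2\lambda qK+\zeta\eta^2-6\right).\label{con0}
\end{gather}
The Bianchi identity then implies the angular equation and the khronon equation.

It is convenient to use the shear $\sigma=U-K/3$ and $p=\chi+\omega\lambda q/6$. The unknowns are $X=(a,p,\varphi,\sigma,E)$, and with eq.~(\ref{eqq}) the other quantities are
\begin{equation}
\lambda q=\frac{6(p-\chi)}\omega,\qquad U=p+\sigma-\frac{\lambda q}2,\qquad s=\frac{3(p'-\chi')}{\omega U}.
\end{equation}
Equations (\ref{kin}), (\ref{eqeta}) and (\ref{con0}) become
\begin{gather}
E'=a-(s+j)E,\qquad(r^3\sigma)'=-r^3(p'+jU),\label{eqE}\\
-\Delta\varphi=\frac{m^2\chi(p-\chi)}{E^2}+\frac{\chi W_\chi}{2\zeta E^2}+\frac{a+E'}E\,\varphi',\qquad m^2=\frac{18}{\omega\zeta},\label{eqphi}\\
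E^2+2rEa-1=r^2\mathcal V,\qquad
\mathcal V=3(p^2-1)-\frac\omega4\lambda^2q^2-3\sigma^2+\frac W2-2ay+\frac\zeta2\eta^2,\label{con}
\end{gather}
where $\Delta$ is the flat Laplacian. Equations (\ref{G1}), (\ref{eqeta}) and (\ref{eqE}) imply
\[
\mathcal V'=6U(p'+\sigma j)+\left(18\sigma^2-2\zeta\eta^2-2aEs+4ay\right)/r .
\]
Given these equations, the derivative of (\ref{con}) is therefore equivalent to
\begin{gather}
\left[r^2(a-y)\right]'=\frac rE\left[3r(p^2-1)+3rup'+Q\right],\label{G2}\\
Q=\frac r2\left(W-2a^2+12\sigma^2-\frac\omega2\lambda^2q^2\right)+j\left(E^2+rEa+3r\sigma u\right).\nonumber
\end{gather}
Equation (\ref{con}) itself then holds provided $E(0)=1$.

Finally, let $\theta=h'(a/\kappa\chi)$ and $b=y-\theta a$, so that $y'=\theta a'+b\varphi'$. Subtracting $\theta$ times (\ref{G2}) from $1-\theta$ times (\ref{G1}) eliminates $a'$ and gives
\begin{gather}
\mathcal Dp'=B(p-1)+\mathcal S,\qquad\mathcal D=(1-\theta)E^2-\omega\theta u^2,\qquad B=\omega\theta u(p+1),\label{eqp}\\
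\mathcal S=(1-\theta)E^2\chi'+\frac{\omega U}3\left[\theta Q+b(2E+r\eta)+\frac{1-\theta}2\zeta r\eta^2\right].\nonumber
\end{gather}
The coefficient $\mathcal D$ vanishes at the sound horizon $r\approx c_s$. Regularity there selects the solution, as it does for aether black holes \cite{eling}.

\section*{Solving the Equations Exactly}

We use Schauder's theorem \cite{gt}: a continuous map of a compact convex subset of a Banach space into itself has a fixed point.

Let $\delta(r)=\epsilon/(r+\epsilon)$, so that $r\delta\le\epsilon$. Define the Newtonian and Milgromian accelerations by
\begin{equation}
g_N=\frac{4\pi G}{r^2}\int_0^r\rho\,r^2dr,\qquad g_M-\kappa h(g_M/\kappa)=g_N .
\label{gM}
\end{equation}
Both are bounded above and below by positive multiples of $r\delta^3/\epsilon\le\delta^2$, and their derivatives are bounded by a multiple of $\delta^3/\epsilon$.

Constants written $C_0$ depend only on $\lambda,\kappa,h$. Constants written $C$ may also depend on $\hat\rho$. Both may change from line to line. The constants in $O(\cdot)$ may depend on everything except $\epsilon$ and $r$. We take $m\le1$ and choose $\epsilon$ last.

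Let $\mathcal K$ be the set of $X$ on $[0,\infty)$ with $a,p,\varphi',\sigma,E$ Lipschitz, $a(0)=\varphi'(0)=0$, $E(0)=p(\infty)=1$, and
\begin{equation}
\begin{gathered}
|a|\le C_1\delta^2,\qquad|a'|\le C_1\delta^3/\epsilon,\qquad|p'|\le C_2\delta^3,\\
m|\varphi|+|\varphi'|\le m^{1/2}C_2\,\epsilon\delta^2,\qquad|\varphi''|\le m^{1/2}C_2(\delta^3+\epsilon\delta^2),\\
|\sigma|\le C_3r\delta^3,\qquad|\sigma'|\le C_3\delta^3,\qquad|E'|\le C_3\delta^2 .
\end{gathered}
\label{set}
\end{equation}
This set is convex, and it is compact for uniform convergence of $(X,\varphi')$. On it,
\[
p-1,\ \chi-1,\ U-1,\ q,\ \sigma,\ \eta=O(\epsilon\delta^2),\qquad E-1=O(\epsilon),\qquad s,\ U'=O(\delta^3+\epsilon\delta^2).
\]
Also $j\le C\delta^6$, and $j$ vanishes for $r>C\epsilon$. Since $h$ is odd, $\theta=\theta_0+O(a^2)$, $b=O(a^3)$ and $W_\chi=O(a^4)$. Put $r_1=c_s/2$, and note that $\epsilon\le C_0\delta$ for $r\le r_1$. We define a map $X\mapsto\tilde X$ in four steps, always evaluating coefficients and right-hand sides on $X$.

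\medskip\noindent{\it 1. The acceleration.}
On $[0,r_1]$, integrate (\ref{G2}) from the center to obtain $\nu=\tilde a-\tilde y$. The right-hand side is $4\pi G\rho r^2+O\big(r^2(\epsilon\delta^2+\delta^4)\big)$. Since $r\delta$ increases and $\int_0^rr^2\delta^4dr=r^3\delta^3/3$,
\[
\nu=g_N+O(r\delta^3),\qquad\nu'=g_N'+O(\delta^3).
\]
The relation $\nu=\tilde a-\kappa\chi h(\tilde a/\kappa\chi)$ determines $\tilde a$, because $\sup|h'|<1$.

On $[r_1,\infty)$, continue $\tilde y$ by (\ref{G1}). Write $rEs=(\lambda rE/2U)\,q'$ and integrate by parts, using $(rE/U)'=O(1)$ and $q=O(\epsilon^3/r^2)$. This gives
\[
r^2\tilde y=r_1^2\,\tilde y(r_1)+O(\epsilon^3),\qquad\tilde y'=-2\tilde y/r+O(\epsilon^3/r^3).
\]
Since $\theta_0\ne0$, the small quantity $\tilde y$ determines $\tilde a=\tilde y/\theta_0+O(\tilde y^3)$. In this region $r^2g_M=\epsilon^2/(1-\theta_0)+O(\epsilon^6)$. Thus, for all $r$,
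\begin{equation}
\tilde a=g_M+O(r\delta^3)=g_M\,[1+O(\epsilon)],\qquad|\tilde a'|\le C\delta^3/\epsilon ,
\label{aest}
\end{equation}
where $C$ comes from the bounds on $g_N$ and $g_M$ alone. This fixes $C_1$ as a constant of type $C$.

\medskip\noindent{\it 2. The sound horizon.}
We solve the linear equation $\mathcal Dz'=Bz+\mathcal S$ and set $\tilde p=1+z$. With $\Gamma=C_0m^{1/2}C_2+C$, the bounds (\ref{set}) give
\[
|\mathcal S|\le\Gamma(\epsilon\delta^2+\delta^6)\quad\text{everywhere},\qquad|\mathcal S'|\le\Gamma\epsilon^3\quad\text{on }[r_1,4r_1].
\]
For $r\le\epsilon^{1/2}$ we have $\mathcal D\ge(1-\sup h')/2$. For larger $r$,
\[
\mathcal D=\omega\theta_0(c_s^2-r^2)+O(\epsilon)(1+r^2).
\]
Hence $\mathcal D\ge1/C_0$ on $[0,r_1]$. For $r\ge r_1$ we have $u'=1+O(\epsilon^3/r)$, $E'=O(\epsilon^2/r^2)$ and $\theta'=O(\epsilon^4/r^5)$, so that
\[
\mathcal D'=-2\omega\theta_0r\,[1+O(\epsilon)],\qquad\beta\equiv B+\mathcal D'=O(\epsilon^2).
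\]
Therefore $\mathcal D$ has a single zero $r_s=c_s+O(\epsilon)$, and $|\mathcal D|\ge r|r-r_s|/C_0$ for $r\ge r_1$. A solution bounded at $r_s$ must satisfy
\begin{equation}
z=\frac1{\mathcal D}\int_{r_s}^r(\beta z+\mathcal S)\,dr .
\end{equation}
Because $|\mathcal D^{-1}\int_{r_s}^rr^{-2}dr|\le C_0/r^2$, this equation is a contraction in the norm $\sup_{r\ge r_1}r^2|z|$. Its unique solution obeys $|z|\le C_0\Gamma\epsilon^3/r^2$.

To bound $z'$ near $r_s$, let $z_s=-\mathcal S(r_s)/B(r_s)$. Then
\[
\mathcal D\,(z-z_s)=\int_{r_s}^r\left[\beta(z-z_s)+Bz_s+\mathcal S\right]dr .
\]
On $[r_1,4r_1]$ we have $|Bz_s+\mathcal S|\le C_0\Gamma\epsilon^3|r-r_s|$. Taking the supremum between $r_s$ and $r$, and absorbing the $\beta$ term, gives the same bound for $|z-z_s|$. The differential equation now yields $|z'|\le C_0\Gamma\epsilon^3/r^3$ for all $r\ge r_1$.

On $[0,r_1]$ the equation is regular, and $|z'|\le C_0(r|z|+\Gamma\delta^3)$. Integrating inward, Gronwall's inequality gives $|z|\le C_0\Gamma\epsilon\delta^2$. Altogether,
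\begin{equation}
|\tilde p'|\le(C_0m^{1/2}C_2+C)\,\delta^3 .
\label{pest}
\end{equation}

\medskip\noindent{\it 3. The scalar.}
Add $m^2\varphi$ to the right-hand side of (\ref{eqphi}) and call the sum $f$. The terms linear in $\varphi$ cancel, leaving
\[
f=m^2(p-1)+\frac{\chi W_\chi}{2\zeta E^2}+O(\epsilon^2\delta^2+\epsilon\delta^4),\qquad
|f|\le m(C_2+C)(m\epsilon\delta^2+\delta^4).
\]
Set $\tilde\varphi=\mathcal G*f$, where $\mathcal G=e^{-mr}/4\pi r$ is the Green function of $-\Delta+m^2$ on $\mathbb R^3$. The kernel
\[
\mathcal H=m\mathcal G+|\nabla\mathcal G|=\frac{(1+2mr)\,e^{-mr}}{4\pi r^2}
\]
is radially decreasing, is bounded by $r^{-2}$, and has integral $3/m$. The average of $\delta^2$ over any ball is at most $C_0$ times its value at the center, so $m\mathcal H*\delta^2\le C_0\delta^2$. By rescaling $r$ with $\epsilon$, we also have $r^{-2}*\delta^4\le C_0\epsilon\delta^2$. Hence
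\begin{equation}
m|\tilde\varphi|+|\tilde\varphi'|\le C_0m(C_2+C)\,\epsilon\delta^2,\qquad
|\tilde\varphi''|\le C_0m(C_2+C)(\delta^3+\epsilon\delta^2).
\label{phiest}
\end{equation}
The second bound follows from $\tilde\varphi''=m^2\tilde\varphi-f-2\tilde\varphi'/r$. In it we use $|\tilde\varphi'|/r\le\sup|\Delta\tilde\varphi|/3$ for $r\le\epsilon$, and $\epsilon/r\le2\delta$ otherwise.

Now choose $m$ so small that $C_0m^{1/2}\le1/2$ in (\ref{pest}) and (\ref{phiest}), and then choose $C_2\ge2C$. The bounds (\ref{set}) on $p$ and $\varphi$ are reproduced. The condition on $m$ says that $\zeta\ge\zeta_0$, with $\zeta_0$ independent of the galaxy.

\medskip\noindent{\it 4. The geometry of the leaves.}
Integrate (\ref{eqE}) from the center to obtain $\tilde E$ and $\tilde\sigma$. Since $|s|\le C_0C_2(\delta^3+\epsilon\delta^2)$ and $r\delta$ increases, the last line of (\ref{set}) holds with $C_3=C_0C_2+C$.

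\medskip
The map therefore sends $\mathcal K$ into itself. To see that it is continuous, let $X_n\to X$ and pass to a subsequence along which $\tilde X_n$ converges. The derivatives converge weakly-$*$, and they enter the defining equations linearly, with coefficients that converge locally uniformly. The limit thus solves the equations for the input $X$, and by uniqueness it is $\tilde X$.

So there is a fixed point. It obeys (\ref{eqp}) everywhere, (\ref{G2}) where $r\le r_1$, and (\ref{G1}) where $r\ge r_1$. Since $\theta\ne1$ in the first region and $\theta\ne0$ in the second, it obeys both (\ref{G1}) and (\ref{G2}) everywhere. With $N$ defined by $N'/N=a/E$, all the field equations hold.

It remains to prove smoothness. In terms of $Y=(a-y,\varphi,\varphi',\sigma,E)$ the equations have the form
\[
\mathcal Dp'=\mathcal N,\qquad Y'=V_0+p'V_1,
\]
where $\mathcal D,\mathcal N,V_0,V_1$ are smooth functions of $(r,p,Y)$ for $r>0$. This gives smoothness except at $r=0$ and $r=r_s$.

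At the center, extend $a-y$ and $\varphi'$ as odd functions and the others as even functions. The extension solves the same equations. Each singular equation has the form $(r^kZ)'=r^kf$, with $f$ a smooth function of $r$ and the unknowns. Then $Z=r\int_0^1x^kf(rx)\,dx$ has one more derivative than $f$, and iteration gives smoothness on $\mathbb R^3$.

At $r_s$, use the autonomous system $\dot r=\mathcal D$, $\dot p=\mathcal N$, $\dot Y=\mathcal DV_0+\mathcal NV_1$. The point $r=r_s$ of our solution is an equilibrium. The linearization there has rank at most two. Its nonzero eigenvalues are those of the matrix obtained by applying $\partial_r+V_0\cdot\partial_Y$ and $\partial_p+V_1\cdot\partial_Y$ to $\mathcal D$ and $\mathcal N$. In de Sitter space this matrix is triangular with eigenvalues $\pm2\omega\theta_0c_s$, and the stable direction is $\partial_r$. For small $\epsilon$ the stable manifold is therefore a smooth curve transverse to $r={\rm const}$ \cite{hartman}. Our solution is Lipschitz and $|\mathcal D|\ge|r-r_s|/C_0$, so both of its halves approach the equilibrium exponentially. They therefore lie on this curve. This proves the following.

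\medskip\noindent
{\bf Result 2.} {\it Fix $\lambda,\kappa>0$ and $h$ obeying (\ref{hcond}). There is a $\zeta_0$ such that, for every $\zeta\ge\zeta_0$, every profile $\hat\rho$ and all sufficiently small $\epsilon=\sqrt{GMH}$, the full field equations with the source (\ref{source}) have a smooth stationary solution on $\mathbb R\times\mathbb R^3$. It extends from a regular center through the sound and cosmological horizons. Uniformly in $r$,
\begin{equation}
a=g_M\,[1+O(\epsilon)],\qquad\chi=H\,[1+O(\epsilon\delta^2)],\qquad K=3H\,[1+O(\epsilon\delta^2)].
\end{equation}
As $r\to\infty$, the acceleration, shear and intrinsic curvature of the leaves tend to zero, as in the flat slicing of de Sitter space.}

\section{Rotation Curves}

A static observer measures the speed $v^2=rA'/2A$ on a circular orbit. We have $A=N^2(1-u^2/E^2)$ and $(u/E)'=1+O(\epsilon)$. Restoring $H$, it follows that for $Hr\le1/2$
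\begin{equation}
v^2=r\,g_M\,[1+O(\epsilon)]-\frac{H^2r^2}{1-H^2r^2}\,[1+O(\epsilon)],\qquad
g_M=g_N+\kappa H\,h\!\left(\frac{g_M}{\kappa H}\right).
\label{vel}
\end{equation}
Inside the galaxy $0\le v^2=O(\epsilon)$, so the cluster is made of ordinary slow stars. The last term in $v^2$ is the familiar $H^2$ effect, which is of relative order $\epsilon$ at galactic radii.

For the example (\ref{example}), outside the mass, eq.~(\ref{vel}) gives
\begin{align}
v^2&\simeq\frac{GM}r+\kappa Hr,&&\kappa H\ll g_M,\\
v^4&\simeq\kappa GMH,&&x_0\kappa H\ll g_M\ll\kappa H .
\end{align}
The first line contains the term that Schiffer sought. In a contracting universe it is $\kappa|H|r$, in keeping with time reversal. The second line is a flat rotation curve obeying the Tully-Fisher law. For $M=10^{11}M_\odot$, $H=70\,{\rm km\,s^{-1}Mpc^{-1}}$ and $\kappa=0.18$, one has $\epsilon\approx10^{-6}$ and $v\approx200\,$km/s. By Result 1 the scale is set by the instantaneous $H(t)$ rather than by the vacuum energy. At fixed mass the theory therefore predicts $v\propto H(z)^{1/4}$.

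These results have definite limits. Existence is proved only for spherical sources in de Sitter space, with no numerical value for the thresholds on $\zeta$ and $\epsilon$. For other expansion histories we have determined the slow-motion limit without proving existence. Stability has been checked only at short wavelength. The number $\kappa$ and the function $h$ are inputs, and $\mu(0)$ must be positive, although it may be arbitrarily small.

Nor do we claim a complete alternative to dark matter, since clusters and the microwave background have not been treated. The constant acceleration $\kappa H$ of the example is excluded in the Solar System \cite{hees}. It can be removed by letting $h$ decrease at large $x$, which Results 1 and 2 allow but short-wave stability does not. The same tension is present in khronometric MOND with constant $a_0$.

The question of principle is answered. A correction linear in $H$ is not forbidden, and a local covariant theory with no acceleration scale of its own can take that scale from the expansion of the Universe.

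\end{document}
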